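\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{Thm}{Theorem}
\newtheorem{Con}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Weighted prime number races]{Weighted prime number races and a conjecture of Rubinstein and Sarnak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubinstein and Sarnak conjectured that a prime number race with at least three competitors is always biased, unless the competitors form a coset of a subgroup of order $3$. Assume the Generalized Riemann Hypothesis GRH and the Grand Simplicity Hypothesis GSH, and count each prime $p$ with weight $p^{\alpha}$. For every modulus we prove the conjecture for all $\alpha>-1/2$ outside a discrete set, and hence for all sufficiently small $\alpha\neq0$. For the same exponents we determine all pairs of races that have the same densities, a problem raised by Feuerverger and Martin. Both results also hold for unweighted races on $(\lambda x,x]$, for most small $\lambda$. The original conjecture, in which $\alpha=\lambda=0$, remains open. The main point of the proof is that the densities continue analytically in $\alpha$ to the complex plane with a discrete set removed. At a zero of $L(s,\chi)$, the densities of a three-way race recover the angles of the triangle onto which $\chi$ maps the competitors.
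\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi(x;q,a)$ count the primes $p\le x$ with $p\equiv a \bmod q$. These functions are asymptotically equal as $a$ runs over the reduced classes, but it has been known since Chebyshev that some classes are ahead more often than others. For $2\le r\le\phi(q)$, let $\mathcal{A}_r(q)$ be the set of $r$-tuples $\ba=(a_1,\dots,a_r)$ of distinct reduced classes modulo $q$. The Shanks--R\'enyi race problem concerns the set of $x$ for which
$$\pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_r).$$

M. Rubinstein and P. Sarnak \cite{RS} studied this set under two hypotheses. The first is GRH. The second, GSH, says that the non-negative ordinates of the non-trivial zeros of the functions $L(s,\chi)$, for $\chi$ non-principal modulo $q$, counted with multiplicity, are linearly independent over $\mathbb{Q}$. They proved that the set then has a positive logarithmic density $\delta_{q;\ba}$. Put
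$$C_q(a):=-1+\#\{b \bmod q:\ b^2\equiv a \bmod q\}.$$
This function takes one value on the reduced squares and another on the reduced non-squares. For two competitors they showed that
\begin{equation}\label{sign}
\operatorname{sgn}\left(\delta_{q;a_1,a_2}-\tfrac12\right)=\operatorname{sgn}\big(C_q(a_2)-C_q(a_1)\big).
\end{equation}

For a permutation $\sigma$, write $\ba^{\sigma}=(a_{\sigma(1)},\dots,a_{\sigma(r)})$. We use the notion of bias adopted by Y. Lamzouri \cite{La}.

\begin{defin}
The race $\{q;\ba\}$ is \emph{unbiased} if each of the orderings $\ba^{\sigma}$ has density $1/r!$, and \emph{biased} otherwise. We call it \emph{trivial} if either $r=2$ and $C_q(a_1)=C_q(a_2)$, or $r=3$ and
\begin{equation}\label{cube}
a_2\equiv a_1\rho,\qquad a_3\equiv a_1\rho^2,\qquad \rho^3\equiv1 \bmod q
\end{equation}
for some $\rho$.
\end{defin}

Trivial races are unbiased by symmetry, and they are expected to be the only such races.

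\begin{Con}[Rubinstein and Sarnak, as formulated in \cite{La}]
A race with three or more competitors is unbiased if and only if it is trivial.
\end{Con}

The known cases come from computation or from asymptotics in $q$. A. Feuerverger and G. Martin \cite{FeM} computed densities with $q\le12$ and $r\le4$. Lamzouri \cite{La} obtained an asymptotic formula for $\delta_{q;\ba}$ as $q\to\infty$. He deduced that a race between fixed integers is biased for large $q$ whenever the ratio of two of them is $-1$ or a prime power. He also conjectured that every race between three or more fixed integers is biased once $q>2\max a_j^2$. J. Lin and G. Martin \cite{LM} refined the asymptotics for a family of three-way races, and K. Ford, A. Harper and Y. Lamzouri \cite{FHL} found large biases when the number of competitors grows. In a typical race between squares, or between non-squares, the asymptotic formulas do not decide whether there is a bias.

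We treat all races to all moduli, at the cost of perturbing the way in which the primes are counted. For $\alpha>-1/2$ put
$$\pi_{\alpha}(x;q,a):=\sum_{\substack{p\le x\\ p\equiv a \bmod q}}p^{\alpha},$$
and let $\delta_{q;\ba}(\alpha)$ be the logarithmic density of the set of $x$ with $\pi_\alpha(x;q,a_1)>\dots>\pi_\alpha(x;q,a_r)$. We shall see that it exists under GRH and GSH. Power weights are familiar in this subject; see \cite{AK, BBLMR, LMP}.

\begin{thma}
Assume GRH and GSH, and let $q\ge3$. There is a set $\mathcal{E}_q\subset(-1/2,\infty)$, with no accumulation point in this interval, such that the following holds for every $\alpha>-1/2$ outside $\mathcal{E}_q$. A race modulo $q$ with weight $p^{\alpha}$ is unbiased if and only if it is trivial.
\end{thma}

In particular, the weighted form of Conjecture 1 holds modulo $q$ for every sufficiently small $\alpha\ne0$. For all but countably many $\alpha$ it holds for all moduli at once, and so does the weighted form of Lamzouri's conjecture.

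Conjecture 1 is part of a wider question about equalities between densities. Feuerverger and Martin \cite[Theorem 2]{FeM} found equalities that come from multiplying the competitors by a fixed class, inverting them, and reversing their order. In Section 6 of that paper they asked whether there are any others, and discussed the same problem for complete races. Write $\overline{\ba}=(a_r,\dots,a_1)$.

\begin{defin}
Let $\ba,\bb\in\mathcal{A}_r(q)$, and suppose that $b_j\equiv ca_j^{\epsilon}\bmod q$ for all $j$, with a fixed class $c$ and a fixed sign $\epsilon$. We say that $\ba$ and $\bb$ are \emph{equivalent} if moreover $C_q(b_j)-C_q(a_j)$ is independent of $j$, and \emph{opposite} if moreover $C_q(b_j)+C_q(a_j)$ is independent of $j$.
\end{defin}

\begin{thmb}
Assume GRH and GSH. The set $\mathcal{E}_q$ in Theorem A can be chosen so that the following holds for $\alpha\notin\mathcal{E}_q$. Let $\ba,\bb\in\mathcal{A}_r(q)$, and suppose that the two races are not both trivial. Then

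i) $\delta_{q;\ba^{\sigma}}(\alpha)=\delta_{q;\bb^{\sigma}}(\alpha)$ for all $\sigma$ if and only if $\ba$ and $\bb$ are equivalent;

ii) $\delta_{q;\ba^{\sigma}}(\alpha)=\delta_{q;\overline{\bb^{\sigma}}}(\alpha)$ for all $\sigma$ if and only if $\ba$ and $\bb$ are opposite.
\end{thmb}

Instead of weighting the primes, one may move the starting line slightly.

\begin{thmc}
Assume GRH and GSH, and let $q\ge3$. For all $u\in(0,U]$ outside a set of measure $o(U)$ as $U\to\infty$, the conclusions of Theorems A and B hold for the races between the functions $\pi(x;q,a)-\pi(e^{-u}x;q,a)$.
\end{thmc}

These results fall short of Conjecture 1 itself, since we cannot show that $0\notin\mathcal{E}_q$. They do show that a counterexample would be an isolated numerical coincidence, which every sufficiently small non-zero exponent destroys. For the original race we can at least exclude hidden symmetries of the limiting distributions. Let $\nu_{q;\ba}$ be the limiting logarithmic distribution of the vector of differences
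$$\frac{\phi(q)\log x}{\sqrt{x}}\big(\pi(x;q,a_j)-\pi(x;q,a_r)\big),\qquad 1\le j<r.$$

\begin{thmd}
Assume GRH and GSH, and let $\ba,\bb\in\mathcal{A}_r(q)$. Then $\nu_{q;\ba}=\nu_{q;\bb}$ if and only if $\ba$ and $\bb$ are equivalent.
\end{thmd}

A density depends on infinitely many zeros, and the difficulty is that their effects might cancel. With weight $p^{\alpha}$, the zero $1/2+i\gamma$ has an amplitude proportional to $((\alpha+1/2)^2+\gamma^2)^{-1/2}$, so no real exponent isolates it. We show that the density continues analytically to complex $\alpha$, and then let $\alpha+1/2$ approach $i\gamma$. The underlying measure is no longer positive there, but it still has total mass $1$ and small tails. The chosen zero therefore dominates all the others, and the problem reduces to plane geometry.

\section{Detailed statement of results}

From now on we assume GRH and GSH. The modulus $q$ is fixed, and implied constants may depend on it. Let $\Gamma$ be the set of positive ordinates of the zeros of the non-principal $L$-functions modulo $q$. By GSH, each $\gamma\in\Gamma$ belongs to exactly one character, which we denote by $\chi_{\gamma}$. Each non-principal character has $\sim (T/2\pi)\log T$ ordinates in $(0,T]$. We use the variable $s=\alpha+1/2$, and put
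$$\Omega:=\mathbb{C}\setminus\big(\{0\}\cup\{\pm i\gamma:\gamma\in\Gamma\}\big).$$
This is a connected open set.

\begin{Thm}\label{cont}
Let $\ba\in\mathcal{A}_r(q)$. The density $\delta_{q;\ba}(\alpha)$ exists for all $\alpha>-1/2$, and there is a holomorphic function $\Delta_{\ba}$ on $\Omega$ such that
$$\delta_{q;\ba}(\alpha)=\Delta_{\ba}(\alpha+1/2).$$
\end{Thm}

We approach the point $i\gamma$ along the path
$$s_{\gamma}(h):=i\sqrt{\gamma^2-h^2},\qquad h\to0^+.$$
For $r=3$ and $\{j,k,l\}=\{1,2,3\}$, put
$$M_{\ba,k}:=\Delta_{(a_j,a_k,a_l)}+\Delta_{(a_l,a_k,a_j)}.$$
For real $s>0$, this is the density of the set on which $a_k$ is in second place.

\begin{Thm}\label{zero}
Let $\ba\in\mathcal{A}_r(q)$, $\gamma\in\Gamma$ and $\chi=\chi_{\gamma}$.

I) If $\chi(a_1)=\dots=\chi(a_r)$, then $\Delta_{\ba}$ has a removable singularity at $i\gamma$.

II) Suppose that $r=3$ and that $\chi(a_1),\chi(a_2),\chi(a_3)$ are distinct. Let $\theta_k$ be the angle at $\chi(a_k)$ of the triangle that they form. Then
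$$\lim_{h\to0^+}M_{\ba,k}(s_{\gamma}(h))=\frac{\theta_k}{\pi}.$$

III) Suppose that $r=3$ and $\chi(a_j)=\chi(a_l)\ne\chi(a_k)$. Then $M_{\ba,j}$, $M_{\ba,k}$, $M_{\ba,l}$ tend to $1/2$, $0$, $1/2$ respectively along $s_\gamma(h)$. Moreover, the singularity of $M_{\ba,k}$ at $i\gamma$ is not removable.

IV) If $r=2$ and $\chi(a_1)\ne\chi(a_2)$, then
$$\Delta_{\ba}(s_{\gamma}(h))=\frac12+\frac{C_q(a_2)-C_q(a_1)}{4\pi i\gamma\,|\chi(a_1)-\chi(a_2)|}\,h+O_{\gamma}(h^3).$$
\end{Thm}

This is enough to classify the races whose densities agree identically in $s$.

\begin{Thm}\label{ident}
Let $\ba,\bb\in\mathcal{A}_r(q)$.

I) We have $\Delta_{\ba^{\sigma}}\equiv1/r!$ for all $\sigma$ if and only if the race $\{q;\ba\}$ is trivial.

II) Suppose that the two races are not both trivial. Then $\Delta_{\ba^{\sigma}}\equiv\Delta_{\bb^{\sigma}}$ for all $\sigma$ if and only if $\ba$ and $\bb$ are equivalent, and $\Delta_{\ba^{\sigma}}\equiv\Delta_{\overline{\bb^{\sigma}}}$ for all $\sigma$ if and only if they are opposite.
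\end{Thm}

\emph{Remark.} Rubinstein and Sarnak \cite{RS} arrived at condition \eqref{cube} by classifying the races whose whole limiting distribution is symmetric. Part I) reaches the same condition from the masses of the $r!$ orderings alone, viewed as functions of the exponent.

In Section 3 we estimate the Fourier transform of the limiting distribution for complex parameters, and prove Theorem \ref{cont}. Theorem \ref{zero} is proved in Section 4. In Section 5 we prove Theorem \ref{ident} and deduce Theorems A and B. Sections 6 and 7 contain the proofs of Theorems C and D.

\section{The Fourier transform with complex amplitudes}

Let $Z_{\gamma}$, for $\gamma\in\Gamma$, be independent random variables, uniformly distributed on the unit circle. Given $\mu\in\mathbb{R}$ and a summable sequence $w=(w_{\gamma})$ of non-negative numbers, put
\begin{equation}\label{model}
X(a):=-\mu C_q(a)+2\sum_{\gamma\in\Gamma}\sqrt{w_{\gamma}}\,\re\big(\overline{\chi_{\gamma}}(a)Z_{\gamma}\big).
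\end{equation}
Our first lemma is a routine adaptation of \cite{RS}. We write $\pi_{\alpha}(x)=\sum_{p\le x}p^{\alpha}$.

\begin{lem}\label{limit}
Let $s=\alpha+1/2>0$. The vector with coordinates
$$\frac{\log x}{x^{s}}\big(\phi(q)\pi_{\alpha}(x;q,a_j)-\pi_{\alpha}(x)\big)$$
has as its limiting logarithmic distribution the law of $(X(a_j))_{j\le r}$, with
\begin{equation}\label{power}
\mu=\frac1{2s},\qquad w_{\gamma}=\frac1{s^2+\gamma^2}.
\end{equation}
If $\alpha=0$ and only the primes in $(e^{-u}x,x]$ are counted, the same holds with
\begin{equation}\label{late}
\mu=1-e^{-u/2},\qquad w_{\gamma}=\frac{|1-e^{-u(1/2+i\gamma)}|^2}{1/4+\gamma^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $E_{\alpha}(y)$ be the coordinate belonging to the class $a$, evaluated at $x=e^y$. It vanishes for $y<\log2$. Put $\|F\|_*^2=\limsup_{Y\to\infty}Y^{-1}\int_0^Y|F(y)|^2dy$. It is shown in \cite[Section 2]{RS} that
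\begin{equation}\label{RSexp}
E_0(y)=-C_q(a)-2\re\sum_{\gamma\in\Gamma}\overline{\chi_{\gamma}}(a)\frac{e^{i\gamma y}}{1/2+i\gamma},
\end{equation}
the series being convergent in this seminorm. Partial summation gives
$$E_{\alpha}(y)=E_0(y)-\alpha\int_0^{y}e^{-sv}E_0(y-v)\,dv-\alpha\int_0^{y}ve^{-sv}\frac{E_0(y-v)}{y-v}\,dv.$$
By Minkowski's inequality, convolution with an integrable function on $[0,\infty)$ is bounded for $\|\cdot\|_*$. Since $\|E_0(y)/y\|_*=0$, the last term may be discarded, and the middle term may be evaluated termwise. The effect is to multiply the coefficient of $e^{i\xi y}$ in \eqref{RSexp} by
$$1-\frac{\alpha}{s+i\xi}=\frac{1/2+i\xi}{s+i\xi}.$$

For the primes in $(e^{-u}x,x]$, the relevant function is
$$E_0(y)-e^{-u/2}\frac{y}{y-u}E_0(y-u),$$
and the multiplier is $1-e^{-u(1/2+i\xi)}$. In both cases the lemma follows on applying GSH and the Kronecker--Weyl theorem to the partial sums.
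\end{proof}

Only the differences between competitors matter, so we work on the hyperplane
$$H:=\{t\in\mathbb{R}^r:\ t_1+\dots+t_r=0\},$$
with its Euclidean norm and Lebesgue measure. For $t\in H$ put $L(t):=\sum_jC_q(a_j)t_j$ and
\begin{equation}\label{Q}
Q_{\chi}(t):=\Big|\sum_{j=1}^r\chi(a_j)t_j\Big|^2=-\sum_{j<k}|\chi(a_j)-\chi(a_k)|^2\,t_jt_k.
\end{equation}
We extend $L$ and $Q_{\chi}$ to $H+iH$ as polynomials. Let
$$J(z):=J_0(2\sqrt z)=\sum_{m\ge0}\frac{(-z)^m}{m!^2},$$
where $J_0$ is the Bessel function of order $0$. With the convention $\hat\nu(t)=\int e^{-it\cdot x}d\nu(x)$, the orthogonal projection of $(X(a_j))_j$ onto $H$ has Fourier transform
\begin{equation}\label{Phi}
\Phi(t;\mu,w):=e^{i\mu L(t)}\prod_{\gamma\in\Gamma}J\big(w_{\gamma}Q_{\chi_{\gamma}}(t)\big).
\end{equation}
This product defines an entire function of $t$ for any complex $\mu$ and any absolutely summable complex sequence $w$.

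For $B\ge1$, let $\mathcal{W}(B)$ be the set of complex pairs $(\mu,w)$ with $|\mu|\le B$ for which one can write $w_{\gamma}=z_{\gamma}^2$ in the following way. There are at most $B$ \emph{exceptional} ordinates, for which $|z_{\gamma}|\le B$, and all other ordinates satisfy
$$\frac1{B\gamma}\le|z_{\gamma}|\le\frac B{\gamma},\qquad|\im z_{\gamma}|\le\frac B{\gamma^2}.$$
Feuerverger and Martin observed, in the proof of \cite[Lemma 2.1]{FeM}, that the real product decays faster than exponentially. The extra decay is what allows us to take complex amplitudes.

\begin{pro}\label{decay}
Let $(\mu,w)\in\mathcal{W}(B)$, and let $t,\tau\in H$ with $\|\tau\|\le1$. Then
$$\Phi(t+i\tau;\mu,w)\ll_Be^{-\|t\|}.$$
\end{pro}

\begin{proof}
Constants in this proof may depend on $B$. The integral representation and the asymptotic formula for $J_0$ (see \cite[Chapters II and VII]{Wa}) give an absolute constant $c_0$ such that
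\begin{equation}\label{bessel}
|J_0(z)|\le e^{|\im z|}\min\big(1,c_0|z|^{-1/2}\big)\qquad(z\in\mathbb{C}).
\end{equation}
We also have $|J(z)|\le e^{|z|}$.

Put $R=\|t\|+2$, and let $\zeta_{\chi}$ be a square root of $Q_{\chi}(t+i\tau)$. Since $Q_{\chi}$ is positive semidefinite on $H$,
$$|\zeta_{\chi}|^2\le Q_{\chi}(t)+Q_{\chi}(\tau),\qquad\re(\zeta_{\chi}^2)=Q_{\chi}(t)-Q_{\chi}(\tau).$$
Hence $|\zeta_{\chi}|\ll R$ and $(\im\zeta_{\chi})^2\le Q_{\chi}(\tau)\le r$.

The factor of \eqref{Phi} belonging to $\gamma$ is $J_0(2z_{\gamma}\zeta_{\chi_\gamma})$. The exponential and the exceptional factors contribute $e^{O(R)}$. The other factors with $\gamma>R^2$ contribute at most
$$\exp\Big(O\Big(R^2\sum_{\gamma>R^2}\gamma^{-2}\Big)\Big)=e^{O(\log R)}.$$
To the remaining factors we apply \eqref{bessel}. For these,
$$\sum_{\gamma}|\im(z_{\gamma}\zeta_{\chi_\gamma})|\ll\sum_{\gamma\le R^2}\Big(\frac R{\gamma^2}+\frac1{\gamma}\Big)\ll R.$$
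This proves the proposition for bounded $R$.

Now let $R$ be large. Since $t\in H$, orthogonality gives $\sum_{\chi\ne\chi_0}Q_{\chi}(t)=\phi(q)\|t\|^2$. Some non-principal $\chi$ therefore has $Q_{\chi}(t)\ge\|t\|^2$, and so $|\zeta_{\chi}|\ge R/2$. If $c>0$ is small in terms of $B$, then the minimum in \eqref{bessel} is at most $1/2$ for every non-exceptional ordinate $\gamma\le cR$ of this character. There are $\gg R\log R$ such ordinates. Thus
$$|\Phi(t+i\tau;\mu,w)|\le\exp\big(O(R)-c'R\log R\big)$$
for some $c'>0$, which is more than we need.
\end{proof}

For $(\mu,w)\in\mathcal{W}(B)$ and $x\in H$, define
$$f(x;\mu,w):=(2\pi)^{1-r}\int_He^{it\cdot x}\Phi(t;\mu,w)\,dt.$$
Shifting the contour by $ix/\|x\|$ and using Proposition \ref{decay}, we get
\begin{equation}\label{tail}
f(x;\mu,w)\ll_Be^{-\|x\|}.
\end{equation}
By Fourier inversion $\hat f=\Phi$. The value and the gradient of $\Phi$ at $t=0$ then give
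\begin{equation}\label{moments}
\int_Hf\,dx=1,\qquad\int_H(x_1-x_2)f\,dx=\mu\big(C_q(a_2)-C_q(a_1)\big).
\end{equation}
Finally, put
$$\mathcal{D}_{\ba}(\mu,w):=\int_{\substack{x\in H\\ x_1>\dots>x_r}}f(x;\mu,w)\,dx.$$
When $\mu$ is real and $w\ge0$, the function $f$ is a probability density, and
$$\mathcal{D}_{\ba}(\mu,w)=\PP\big(X(a_1)>\dots>X(a_r)\big).$$

\begin{lem}\label{holo}
We have $\mathcal{D}_{\ba}\ll_B1$ on $\mathcal{W}(B)$. Suppose that $(\mu,w)$ varies in $\mathcal{W}(B)$, with a fixed set of exceptional ordinates. Then $\mathcal{D}_{\ba}$ is continuous under coordinatewise convergence. If $\mu$ and all the $w_{\gamma}$ depend holomorphically on finitely many parameters, then so do $f(x;\mu,w)$ and $\mathcal{D}_{\ba}(\mu,w)$.
\end{lem}

\begin{proof}
The bound follows from \eqref{tail}. For each $t$, the product \eqref{Phi} converges uniformly in the parameters, because $\sum\gamma^{-2}<\infty$. So the other assertions hold for $\Phi$. They pass to $f$ and to $\mathcal{D}_{\ba}$ by dominated convergence, in view of Proposition \ref{decay} and \eqref{tail}.
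\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Let $s$ range over a compact subset of $\Omega$, and take $\mu$ and $w$ as in \eqref{power}. For $\gamma\ge2\max|s|$ we may choose
$$z_{\gamma}=\gamma^{-1}(1+s^2/\gamma^2)^{-1/2}=\gamma^{-1}+O(\gamma^{-3}).$$
Declare the finitely many smaller ordinates exceptional. Then $(\mu,w)\in\mathcal{W}(B)$ for a fixed $B$, so $\Delta_{\ba}(s):=\mathcal{D}_{\ba}(\mu,w)$ is holomorphic on $\Omega$ by Lemma \ref{holo}.

For real $s>0$, the projection to $H$ of the distribution in Lemma \ref{limit} has the density $f$. It therefore gives no mass to the hyperplanes $x_j=x_k$. Hence $\delta_{q;\ba}(s-1/2)$ exists and equals $\Delta_{\ba}(s)$.
\end{proof}

\section{The densities near a zero}

\begin{proof}[Proof of Theorem \ref{zero}]
Constants in this section may depend on $\gamma$. Let $f_s(x)$ be the function $f(x;\mu,w)$ formed with the parameters \eqref{power}, except that $w_{\gamma}$ is replaced by $0$. These parameters are holomorphic in a small disc around $i\gamma$, including its centre, and they stay in a fixed $\mathcal{W}(B)$ there. Thus $f_s(x)$ is holomorphic in this disc, and it satisfies \eqref{tail} uniformly, as well as \eqref{moments}.

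In case I), the form $Q_{\chi}$ vanishes on $H$ by \eqref{Q}, so $\Phi$ does not depend on $w_{\gamma}$. Hence $\Delta_{\ba}(s)$ is the integral of $f_s$ over $x_1>\dots>x_r$, and this is holomorphic at $i\gamma$.

For the other cases, let $Z$ be uniform on the unit circle, and put $V_j=2\re(\overline{\chi}(a_j)Z)$. At $s=s_{\gamma}(h)$ we have $s^2+\gamma^2=h^2$. So the factor that we removed from \eqref{Phi} is
$$J\big(Q_{\chi}(t)/h^2\big)=\mathbb{E}\,e^{-it\cdot V/h}.$$
Restoring it amounts to convolving $f_s$ with a probability measure. Therefore, for every permutation $\sigma$,
\begin{equation}\label{conv}
\Delta_{\ba^{\sigma}}(s_{\gamma}(h))=\int_Hf_{s_{\gamma}(h)}(x)\,
\PP\big(V_{\sigma(1)}+hx_{\sigma(1)}>\dots>V_{\sigma(r)}+hx_{\sigma(r)}\big)\,dx.
\end{equation}

In case II), the $V_j$ are almost surely distinct. By dominated convergence and \eqref{moments}, the right-hand side of \eqref{conv} tends to $\PP(V_{\sigma(1)}>V_{\sigma(2)}>V_{\sigma(3)})$. The event $V_j>V_k>V_l$ says that $Z$ has positive inner product with both $\chi(a_j)-\chi(a_k)$ and $\chi(a_k)-\chi(a_l)$. The angle between these two vectors is $\pi-\theta_k$, so the event has probability $\theta_k/2\pi$. This proves II).

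In case III) we may assume that $k=2$, so that $V_1=V_3$. For $x_1\ne x_3$, the probability that the first coordinate of $V+hx$ lies between the other two tends to $1/2$, because $V_2-V_1$ is symmetric and has no atoms. The same is true of the third coordinate. This gives the three limits.

It remains to prove the last assertion of III), and IV). In both cases put $d=|\chi(a_1)-\chi(a_2)|$, and write the distribution function of $V_2-V_1$ as $1/2+G$. Then $G$ is odd and bounded, and $G(y)=\pi^{-1}\arcsin(y/2d)$ for $|y|\le2d$. Hence, for each $K\ge1$ and all real $y$,
\begin{equation}\label{G}
G(y)=\sum_{m<K}g_my^{2m+1}+O_K\big(|y|^{2K+1}\big),\qquad g_0=\frac1{2\pi d}.
\end{equation}
Also, $s_{\gamma}(h)$ is a holomorphic function of $h^2$ near $0$. By Cauchy's estimates there are functions $F_m(x)\ll_me^{-\|x\|}$, with $F_0=f_{i\gamma}$, such that
\begin{equation}\label{F}
f_{s_{\gamma}(h)}(x)=\sum_{m<K}F_m(x)h^{2m}+O_K\big(h^{2K}e^{-\|x\|}\big).
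\end{equation}

In case III), formula \eqref{conv} gives
$$M_{\ba,2}(s_{\gamma}(h))=\int_Hf_{s_{\gamma}(h)}(x)\operatorname{sgn}(x_1-x_3)\big(G(h(x_1-x_2))-G(h(x_3-x_2))\big)\,dx.$$
By \eqref{G} and \eqref{F}, this has an asymptotic expansion to all orders in \emph{odd} powers of $h$. If the singularity at $i\gamma$ were removable, it would also be a convergent power series in $h^2$. All coefficients of that series would then vanish, and $M_{\ba,2}$ would vanish identically on $\Omega$. This is impossible, since $M_{\ba,2}(1/2)>0$ by the theorem of Rubinstein and Sarnak.

In case IV), formulas \eqref{conv} and \eqref{moments} give
\begin{align*}
\Delta_{\ba}(s_{\gamma}(h))-\frac12&=\int_Hf_{s_{\gamma}(h)}(x)\,G(h(x_1-x_2))\,dx\\
&=\frac h{2\pi d}\int_H(x_1-x_2)f_{i\gamma}(x)\,dx+O(h^3).
\end{align*}
The last integral is given by \eqref{moments} with $\mu=1/(2i\gamma)$.
\end{proof}

\section{Identities between densities}

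We first record the symmetries, which are those of \cite[Theorem 2]{FeM}.

\begin{lem}\label{symm}
Let $(\mu,w)\in\mathcal{W}(B)$. If $\{q;\ba\}$ is trivial, then $\mathcal{D}_{\ba^{\sigma}}=1/r!$ for all $\sigma$. If $\ba$ and $\bb$ are equivalent, then $\mathcal{D}_{\ba^{\sigma}}=\mathcal{D}_{\bb^{\sigma}}$ for all $\sigma$. If they are opposite, then $\mathcal{D}_{\ba^{\sigma}}=\mathcal{D}_{\overline{\bb^{\sigma}}}$ for all $\sigma$.
\end{lem}

\begin{proof}
For a trivial race $L$ vanishes on $H$; note that in \eqref{cube} the class $\rho\equiv\rho^4$ is a square. The distances $|\chi(a_j)-\chi(a_k)|$ do not depend on the pair $j\ne k$, so by \eqref{Q} the function $\Phi$ is invariant under permutations of the coordinates.

If $b_j\equiv ca_j^{\epsilon}$, then $\ba$ and $\bb$ have the same forms $Q_{\chi}$. Their forms $L$ on $H$ are equal in the equivalent case, and differ by a sign in the opposite case. So the function $f$ attached to $\bb$ is $f(x)$ in the first case and $f(-x)$ in the second.
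\end{proof}

To prove the converse, we compare the ratios of pairs of competitors. The next lemma shows that this suffices.

\begin{lem}\label{global}
Let $\ba,\bb\in\mathcal{A}_r(q)$. Suppose that $b_j/b_k=(a_j/a_k)^{\pm1}$ for every pair $j,k$, where the sign may depend on the pair. Then $b_j=ca_j^{\epsilon}$ for all $j$, with a fixed class $c$ and a fixed sign $\epsilon$.
\end{lem}

\begin{proof}
We may assume that $a_1=b_1=1$, so that $b_j=a_j^{\pm1}$. If no common sign exists, then there are $j$ and $k$ with $b_j=a_j\ne a_j^{-1}$ and $b_k=a_k^{-1}\ne a_k$. But then $b_j/b_k=a_ja_k$ equals neither $a_j/a_k$ nor $a_k/a_j$.
\end{proof}

\begin{pro}\label{triple}
Let $\ba,\bb\in\mathcal{A}_3(q)$, and suppose that $M_{\ba,k}\equiv M_{\bb,k}$ for $k=1,2,3$. Then either both races are trivial, or $b_j/b_k=(a_j/a_k)^{\pm1}$ for all $j,k$.
\end{pro}

\begin{proof}
Put $x_1=a_2/a_3$, $x_2=a_3/a_1$ and $x_3=a_1/a_2$, and define $y_1,y_2,y_3$ from $\bb$ in the same way. For a character $\chi$, let $u(\chi)=(\chi(x_k))_k$ and $v(\chi)=(\chi(y_k))_k$. These are triples of roots of unity with product $1$. Call such a triple \emph{proper} if none of its coordinates is $1$, and \emph{of type $k$} if only the $k$-th is $1$. The one remaining triple is $\one=(1,1,1)$. Every non-principal character has a positive ordinate, so Theorem \ref{zero} gives the following two facts.

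(a) \emph{$u(\chi)$ is of type $k$ if and only if $v(\chi)$ is.} Indeed, by I), II) and III), each of these conditions says that the function $M_{\ba,k}=M_{\bb,k}$ has a non-removable singularity at $i\gamma$, with limit $0$ along $s_\gamma(h)$.

(b) \emph{If $u(\chi)$ and $v(\chi)$ are both proper, then $v(\chi)=u(\chi)^{\pm1}$.} Indeed, by II), the two triangles have the same angles at corresponding vertices. Both are inscribed in the unit circle, so they differ by a rotation or a reflection of that circle.

\smallskip
\noindent{\bf Case 1}: for some character, exactly one of $u(\chi)$ and $v(\chi)$ equals $\one$.

By symmetry we may suppose that the group $N=\{u(\chi):v(\chi)=\one\}$ is non-trivial. By (a), its elements other than $\one$ are proper. A proper triple cannot have order $2$, so $|N|\ge3$.

Let $\psi$ be any character with $v(\psi)\ne\one$. The coset $u(\psi)N$ consists of the values $u(\chi)$ with $v(\chi)=v(\psi)$. If $v(\psi)$ were of type $k$, then by (a) the whole coset would be of type $k$. Every element of $N$ would then have $k$-th coordinate $1$, which is false. So $v(\psi)$ is proper, and (a) and (b) give
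$$u(\psi)N\subset\{\one,\,v(\psi),\,v(\psi)^{-1}\}.$$
As $|N|\ge3$, equality holds and the coset is $N$ itself. Thus $u$ and $v$ both take all their values in $N$, which has order $3$. The only proper triples of order $3$ have three equal coordinates. Hence $x_1=x_2=x_3$ and $y_1=y_2=y_3$, which means that both races are trivial.

\smallskip
\noindent{\bf Case 2}: $u(\chi)=\one$ if and only if $v(\chi)=\one$.

Together with (a), this shows that $\chi(x_k)=1$ if and only if $\chi(y_k)=1$. So $x_k$ and $y_k$ generate the same subgroup, and we may write $y_k=x_k^{m_k}$.

There is a character $\chi$ that is injective on both $\langle x_1\rangle$ and $\langle x_2\rangle$. To see this, work in each Sylow subgroup separately. The characters that fail to be injective on a given non-trivial cyclic $p$-group form a proper subgroup, and no group is the union of two proper subgroups.

If $\chi(x_3)\ne1$, then (b) gives $\chi(y_k)=\chi(x_k)^{\epsilon}$ with a common sign $\epsilon$. By injectivity $y_k=x_k^{\epsilon}$ for $k=1,2$, and hence also for $k=3$.

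If $\chi(x_3)=1$, then $x_1$ and $x_2$ have the same order $n$, and the equation $\chi(y_3)=1$ gives $m_1\equiv m_2 \bmod n$. Thus $y_k=x_k^m$ for all $k$, with $m$ coprime to $n$. If $n=2$ we are done. Otherwise choose $\psi$ with $\psi(x_3)\ne1$, and consider the characters $\psi\chi^j$ for $0\le j<n$. None of them takes the value $1$ at $x_3$, exactly one takes the value $1$ at $x_2$, and $\phi(n)\ge2$ of them are injective on $\langle x_1\rangle$. So one of them is injective on $\langle x_1\rangle$ and gives proper triples. Applying (b) to it, we get $m\equiv\pm1 \bmod n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
The stated conditions are sufficient by Lemma \ref{symm}. For their necessity, note that the density of an ordering in a sub-race is the sum of the densities of the orderings that extend it. Identities between complete races therefore pass to sub-races, first for real $s>0$ and then on all of $\Omega$.

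For part I), the case $r=2$ follows from \eqref{sign}. If $r\ge3$, then every triple of competitors has $M_k\equiv1/3$ for all $k$. By Theorem \ref{zero}, each character is either constant on the triple or maps it to an equilateral triangle. Thus
$$\chi(a_2/a_1)=\chi(a_3/a_2)=\chi(a_1/a_3)$$
for all $\chi$, and this is \eqref{cube}. If $r\ge4$, the same argument applied to $(a_1,a_2,a_4)$ gives $a_4=a_2^2/a_1=a_3$, which is absurd.

For part II), put $\eta=1$ under the first identity and $\eta=-1$ under the second. Taking $s=1/2$ in the two-way sub-races and using \eqref{sign}, we get
$$C_q(b_j)-C_q(b_k)=\eta\big(C_q(a_j)-C_q(a_k)\big)$$
for all $j,k$. By Lemma \ref{global}, it remains to show that $b_j/b_k=(a_j/a_k)^{\pm1}$.

The functions $M_k$ are unchanged when all orderings are reversed. So for $r=3$ the claim follows from Proposition \ref{triple}. For $r\ge4$, a given pair $a_j,a_k$ lies in at most one trivial triple. It therefore lies in a non-trivial triple of competitors, to which Proposition \ref{triple} applies.

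Finally let $r=2$. Interchanging $b_1$ and $b_2$ if necessary, we have $\Delta_{\ba}\equiv\Delta_{\bb}$ and
$$C_q(a_2)-C_q(a_1)=C_q(b_2)-C_q(b_1)\ne0.$$
Parts I) and IV) of Theorem \ref{zero} give the coefficient of $h$ in $\Delta_{\ba}(s_{\gamma}(h))$. It vanishes exactly when $\chi(a_1)=\chi(a_2)$, and otherwise it determines $|\chi(a_1)-\chi(a_2)|$. Hence
$$\chi(a_1/a_2)+\chi(a_2/a_1)=\chi(b_1/b_2)+\chi(b_2/b_1)$$
for every $\chi$. By orthogonality, $b_1/b_2=(a_1/a_2)^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Consider the finitely many functions
\begin{equation}\label{family}
\Delta_{\ba}-\frac1{r!},\qquad\Delta_{\ba}-\Delta_{\bb}\qquad\big(2\le r\le\phi(q),\ \ \ba,\bb\in\mathcal{A}_r(q)\big).
\end{equation}
Discard those that vanish identically, and let $\mathcal{E}_q$ be the set of $\alpha>-1/2$ such that one of the others vanishes at $\alpha+1/2$. By Theorem \ref{cont}, this set has no accumulation point in $(-1/2,\infty)$. For $\alpha\notin\mathcal{E}_q$, each equality considered in Theorems A and B holds at $\alpha$ if and only if it holds identically. Both theorems now follow from Theorem \ref{ident}.
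\end{proof}

\section{Races with a late start}

\begin{proof}[Proof of Theorem C]
Put $w^0_{\gamma}=(1/4+\gamma^2)^{-1}$. Dividing \eqref{model} by $\mu>0$ does not change the ordering, so $\mathcal{D}_{\ba}(\mu,w)=\mathcal{D}_{\ba}(1,w/\mu^2)$ for $w\ge0$. By Lemma \ref{limit} and \eqref{late}, the densities for the race on $(e^{-u}x,x]$ exist and equal $\mathcal{D}_{\ba}(1,w)$, where
\begin{equation}\label{eta}
w_{\gamma}=w^0_{\gamma}\big(1+\eta\sin^2(\gamma u/2)\big),\qquad\eta=\frac{4e^{-u/2}}{(1-e^{-u/2})^2}.
\end{equation}
Take a function in \eqref{family} that is not identically zero. Let $F(w)$ be the corresponding expression $\mathcal{D}_{\ba}(1,w)-1/r!$ or $\mathcal{D}_{\ba}(1,w)-\mathcal{D}_{\bb}(1,w)$. By Lemma \ref{symm} and Theorem \ref{ident}, it is enough to show that the set of $u$ for which $F$ vanishes at \eqref{eta} has density zero.

For some real $s>0$, the function $F$ is non-zero at the point $w_{\gamma}=4s^2/(s^2+\gamma^2)$. If $T$ is large, then by the continuity in Lemma \ref{holo} it stays non-zero when the coordinates with $\gamma>T$ are replaced by $w_{\gamma}^0$. With those coordinates fixed, $F$ is an entire function of the finitely many others, again by Lemma \ref{holo}. So some partial derivative of $F$ at $w^0$ is non-zero. Let $k\ge0$ be the least order of such a derivative, taken over all choices of variables.

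Suppose that $w^0_{\gamma}\le w_{\gamma}\le2w^0_{\gamma}$ for all $\gamma$. If at most $k+1$ coordinates are moved by complex numbers of modulus at most $1$, then $(1,w)$ stays in a set $\mathcal{W}(B)$, where $B$ depends only on $q$ and $k$. By Cauchy's estimates, all partial derivatives of $F$ of order at most $k+1$ are bounded at $w$, uniformly in $w$ and in the choice of variables. Since $\sum w^0_{\gamma}<\infty$, Taylor's formula gives
\begin{equation}\label{taylor}
F\big((w^0_{\gamma}(1+\eta\xi_{\gamma}))_{\gamma}\big)=\eta^kP(\xi)+O(\eta^{k+1})
\end{equation}
uniformly for $0\le\eta\le1$ and $\xi\in[0,1]^{\Gamma}$. This holds first for finitely supported $\xi$, and then in general by continuity. Here $P$ is a non-zero homogeneous polynomial of degree $k$ with absolutely summable coefficients. In particular it is continuous on $[0,1]^{\Gamma}$.

Let $\xi_{\gamma}=\sin^2\vartheta_{\gamma}$, where the $\vartheta_{\gamma}$ are independent and uniform modulo $2\pi$. Choose a monomial of $P$ with non-zero coefficient, and fix all the variables that do not occur in it. What remains is a polynomial in finitely many variables in which that monomial has the same coefficient. It is therefore non-zero almost everywhere, and Fubini's theorem gives $\PP(P(\xi)=0)=0$.

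Now let $\varepsilon>0$. If $u$ is large and $F$ vanishes at \eqref{eta}, then \eqref{taylor} shows that
$$\big|P\big((\sin^2(\gamma u/2))_{\gamma}\big)\big|\le\varepsilon.$$
By GSH and the Kronecker--Weyl theorem, the set of such $u$ has upper density at most $\PP(|P(\xi)|\le\varepsilon)$. This tends to $0$ with $\varepsilon$.
\end{proof}

\section{Symmetries of the limiting distribution in the original race}

We need two classical results. The first is Landau's formula \cite{Lan}; see \cite{MP} for a version that covers Dirichlet $L$-functions. Let $\chi^*$ be the primitive character inducing $\chi\ne\chi_0$. Under GRH, for fixed $x>1$,
\begin{equation}\label{landau}
\sum_{\substack{0<\gamma\le T\\ \chi_{\gamma}=\chi}}x^{i\gamma}=-\frac T{2\pi}\,\frac{\chi^*(x)\Lambda(x)}{\sqrt x}+o(T),
\end{equation}
where the main term is zero unless $x$ is a prime power. The second is the Gelfond--Schneider theorem (see \cite[Chapter 2]{Ba}), which implies that $\log p'/\log p$ is transcendental for distinct primes $p$ and $p'$.

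\begin{proof}[Proof of Theorem D]
Equivalent tuples have the same function $\Phi$, as we saw in Lemma \ref{symm}, and hence the same distribution. Conversely, suppose that $\nu_{q;\ba}=\nu_{q;\bb}$. Comparing means shows that $C_q(b_j)-C_q(a_j)$ is independent of $j$. Fix $j\ne k$, and put
$$d_{\chi}=|\chi(a_j)-\chi(a_k)|,\qquad e_{\chi}=|\chi(b_j)-\chi(b_k)|.$$
It suffices to prove that $d_{\chi}=e_{\chi}$ for all $\chi$. For then $b_j/b_k=(a_j/a_k)^{\pm1}$ by orthogonality, and Lemma \ref{global} applies.

Let $\mathcal{L}$ be the multiset of the numbers $\sqrt{1/4+\gamma^2}/d_{\chi_{\gamma}}$ with $d_{\chi_{\gamma}}\ne0$. By \eqref{Phi}, the difference of the $j$-th and $k$-th competitors, once centred, has Fourier transform $\prod_{\ell\in\mathcal{L}}J_0(2t/\ell)$. The least positive zero of this entire function determines the least element of $\mathcal{L}$. Dividing by the corresponding factor and repeating, we see that the function determines $\mathcal{L}$. So the numbers $e_{\chi}$ give the same multiset.

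Suppose that the claim is false. Let $d>0$ be least such that the sets
$$S=\{\chi:d_{\chi}=d\}\qquad\text{and}\qquad S'=\{\chi:e_{\chi}=d\}$$
differ, and let $p\nmid q$ be prime. Since $\sqrt{1/4+\gamma^2}=\gamma+O(1/\gamma)$, formula \eqref{landau} gives
$$\lim_{T\to\infty}\frac{2\pi}T\sum_{\substack{\ell\in\mathcal{L}\\ \ell\le T}}p^{id\ell}
=-\sum_{\chi:\ d_{\chi}\ne0}d_{\chi}\,\frac{\chi^*(p^{d/d_{\chi}})\Lambda(p^{d/d_{\chi}})}{p^{d/(2d_{\chi})}}.$$
The same formula holds with $e_{\chi}$ in place of $d_{\chi}$.

The ratios $d/d_{\chi}$ are algebraic. By the Gelfond--Schneider theorem, $p^{d/d_{\chi}}$ is a prime power only when $d/d_{\chi}$ is a positive integer. Hence only characters with $d_{\chi}\le d$ contribute, and likewise for $e_{\chi}$. By the minimality of $d$, the terms with $d_{\chi}<d$ agree with the terms with $e_{\chi}<d$. We conclude that
$$\sum_{\chi\in S}\chi(p)=\sum_{\chi\in S'}\chi(p)\qquad\text{for all primes }p\nmid q.$$
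Dirichlet's theorem and the linear independence of characters now give $S=S'$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} M. Aoki and S. Koyama, \emph{Chebyshev's bias against splitting and principal primes in global fields}, J. Number Theory 245 (2023), 233--262.

\bibitem{Ba} A. Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BBLMR} M. Boran, J. Byun, Z. Li, S. J. Miller and S. Reyes, \emph{Sums of powers of primes in arithmetic progression}, arXiv:2309.16007.

\bibitem{FeM} A. Feuerverger and G. Martin, \emph{Biases in the Shanks--R\'enyi prime number race}, Experiment. Math. 9 (2000), 535--570.

\bibitem{FHL} K. Ford, A. J. Harper and Y. Lamzouri, \emph{Extreme biases in prime number races with many contestants}, Math. Ann. 374 (2019), 517--551.

\bibitem{La} Y. Lamzouri, \emph{Prime number races with three or more competitors}, Math. Ann. 356 (2013), 1117--1162.

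\bibitem{Lan} E. Landau, \emph{\"Uber die Nullstellen der Zetafunktion}, Math. Ann. 71 (1912), 548--564.

\bibitem{LMP} J. D. Lichtman, G. Martin and C. Pomerance, \emph{Primes in prime number races}, Proc. Amer. Math. Soc. 147 (2019), 3743--3757.

\bibitem{LM} J. Lin and G. Martin, \emph{Densities in certain three-way prime number races}, Canad. J. Math. 74 (2022), 232--265.

\bibitem{MP} M. R. Murty and A. Perelli, \emph{The pair correlation of zeros of functions in the Selberg class}, Int. Math. Res. Not. 1999, no. 10, 531--545.

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. 3 (1994), 173--197.

\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
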